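\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Periods and Jordan property]{Periods of pluricanonical forms and Jordan property for groups of bimeromorphic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loginov's theorem that the group of bimeromorphic self-maps of a compact complex variety of dimension $n$ and Kodaira dimension at least $n-2$ is Jordan, and of the theorem on pluricanonical representations on which it rests. No families of cyclic covers are used. The same argument shows that the projective pluricanonical representation of every compact complex manifold has finite image.
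\end{abstract}

\maketitle

\section{Introduction}
This note is about finite groups of bimeromorphic self-maps of a compact complex variety $X$ and their action on pluricanonical forms. We write $\Bim(X)$ for the group of all bimeromorphic self-maps and $\kappa(X)$ for the Kodaira dimension. For smooth $X$, the representation of $\Bim(X)$ on $\mathrm{H}^0(X,\mathcal{O}_X(mK_X))$ is denoted by $\rho_m$, and its projectivization by $\overline{\rho}_m$. The group-theoretic terms are recalled in Definition~\ref{def-jordan}.

In low dimensions, the Jordan property of $\Bim(X)$ was established by Prokhorov and Shramov for surfaces, and by Golota for K\"ahler threefolds. Their results include the following.

\begin{theorem}[{\cite[Theorem 1.7]{PSh21}, \cite{Go23}}]
\label{thm-low}
Let $F$ be a compact complex manifold with $\kappa(F)\geq 0$. If $F$ is a surface or a K\"ahler threefold, then $\Bim(F)$ is Jordan.
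\end{theorem}

Loginov extended the statement on surfaces to all dimensions. Our aim is a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 1.2]{Lo25}}]
\label{thm-jordan}
The group $\Bim(X)$ is Jordan for every compact complex variety $X$ such that $\kappa(X)\geq \dim X-2$.
\end{theorem}

The fibers of the pluricanonical map of such a variety have dimension at most two, so the difficulty lies in the action on the base. It is handled in \cite[Theorem~1.4]{Lo25}, which says that the images of $\rho_m$ and $\overline{\rho}_m$ have bounded finite subgroups. We prove that theorem in a stronger form.

\begin{theorem}
\label{thm-finite}
For every compact complex manifold $X$ and every $m\geq 1$, the group $\overline{\rho}_m(\Bim(X))$ is finite, and the group $\rho_m(\Bim(X))$ has bounded finite subgroups.
\end{theorem}

The K\"ahler variant of Theorem~\ref{thm-jordan} comes with the same proof.

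\begin{corollary}[{\cite[Corollary 1.5]{Lo25}}]
\label{cor-kahler}
The group $\Bim(X)$ is Jordan for every compact K\"ahler variety $X$ such that $\kappa(X)\geq \dim X-3$.
\end{corollary}

For Moishezon manifolds, the image of $\rho_m$ itself is finite by the work of Nakamura, Ueno and Deligne, see \cite{NU73} and \cite[Theorem 14.10]{Ue75}. This fails already for complex tori \cite[Remark 14.6]{Ue75}. The image of $\overline{\rho}_m$ was shown to be finite for manifolds bimeromorphic to K\"ahler ones by Nakayama and Zhang \cite[Corollary~2.4]{NZ09}, using variations of Hodge structure. Loginov and Shramov \cite[Theorem~1.4]{LSh25} treated the case $\kappa(X)=\dim X-1$ by means of a canonical bundle formula. Whether this image can ever be infinite is asked in \cite[Question 1.7]{Lo25} and \cite[Question 1.3]{LSh25}. Theorem~\ref{thm-finite} answers this question, which to our knowledge was open.

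Let us compare the two proofs. Both start from an idea of Nakamura and Ueno: if a pluricanonical form $\phi$ is an eigenvector of $\rho_m(g)$, then the eigenvalue is an algebraic integer whose degree is controlled by the cyclic cover on which $\phi^{1/m}$ is defined. Following Deligne and Ueno, Loginov makes this bound uniform in $\phi$ and applies Burnside's theorem. Uniformity is the technical core of \cite{Lo25}. It requires the universal family of cyclic covers, a fiberwise embedded resolution constructed by generic flatness, a stratification of $|mK_X|$, and Ehresmann's theorem.

We do without this step, and never let the zero set of $\phi$ move. When the zero set is fixed, a count of simplices bounds the degree linearly in $m$ (Proposition~\ref{prop-degree}). We apply this to the forms $\phi_1^{p-1}\phi_2$, where $\phi_1,\phi_2$ are eigenvectors and $p$ is a large prime. Adjoining all $p$-th roots of a number which is not a $p$-th power gives a field of degree at least $p(p-1)$, which exceeds the linear bound. This forces the ratio of the two eigenvalues to be a root of unity. Schur's theorem on periodic linear groups then leaves only finitely many eigenvectors to consider.

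\section{Preliminaries}
Our terminology is that of \cite{Ue75}. Varieties are reduced and irreducible, and manifolds are connected unless stated otherwise. A \emph{modification} is a proper holomorphic map of reduced complex spaces which restricts to an isomorphism of dense Zariski open subsets. A \emph{resolution} is a modification with smooth source. We need two classical facts.

The first is Hironaka's theorem, see \cite{BM97} or \cite{Wl08}. Let $Y'$ be a compact reduced complex space, and let $Z\subset Y'$ be a nowhere dense closed analytic subset containing the singular locus. Then a sequence of blow-ups gives a resolution $Y\to Y'$ which is an isomorphism over $Y'\setminus Z$, and such that the preimage of $Z$ is a simple normal crossing divisor. Applying this to graphs, one sees that any two resolutions are dominated by a third.

The second is that a compact complex manifold $X$ has a finite triangulation in which a given closed analytic subset $D$ is a subcomplex \cite{Loj64}. Hence $X\setminus D$ is homotopy equivalent to a finite simplicial complex, formed by the simplices of the barycentric subdivision that do not meet $D$.

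\subsection{Pluricanonical representation}
\label{subsec-pluri}
For a compact complex manifold $X$, put $V_m=\mathrm{H}^0(X,\mathcal{O}_X(mK_X))$. Let $\rho_m(g)=(g^{-1})^*\in \mathrm{GL}(V_m)$, and let $\overline{\rho}_m(g)$ be its class in $\mathrm{PGL}(V_m)$. These data do not change if $X$ is replaced by a smooth modification.

Suppose that $\kappa(X)\geq 0$. By Iitaka's theorem \cite[\S 5]{Ue75}, for a suitable $m$ and after a sequence of blow-ups of $X$, the space $V_m$ defines a holomorphic map $\sigma\colon X\to B$ onto a variety of dimension $\kappa(X)$, which is a submersion with connected fibers over a smooth dense Zariski open subset $B_0\subset B$. We call $\sigma$ the \emph{pluricanonical map}. If $g\in\ker\overline{\rho}_m$, then $\sigma\circ g=\sigma$.

\begin{lemma}[{cf. \cite[Proposition 14.7]{Ue75}}]
\label{lem-diag}
For all $m\geq 1$ and $g\in\Bim(X)$, the operator $\rho_m(g)$ is diagonalizable.
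\end{lemma}
\begin{proof}
The function $\phi\mapsto\int_X|\phi|^{2/m}$ on $V_m$ is continuous, homogeneous of degree $2/m$, and positive for $\phi\neq 0$. It is $g$-invariant, because $g$ is a biholomorphism between open sets of full measure. So the powers $\rho_m(g)^k$, $k\in\ZZ$, form a bounded set, which rules out nontrivial Jordan blocks.
\end{proof}

\subsection{Group theory}
\begin{definition}
\label{def-jordan}
A group has \emph{bounded finite subgroups} if the orders of its finite subgroups have a common upper bound. It is \emph{Jordan} if, for some $J$, each of its finite subgroups has a normal abelian subgroup of index at most $J$.
\end{definition}

\begin{remark}
\label{rem-jordan}
The word ``normal'' can be omitted, at the cost of replacing $J$ by $J!$. So a group with a Jordan subgroup of finite index is Jordan. Also, a group is Jordan if all its countable subgroups are, since a failure of the Jordan property is witnessed by a sequence of finite subgroups.
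\end{remark}

\begin{theorem}[{Schur, see \cite[Theorem 36.14]{CR62}}]
\label{thm-schur}
A subgroup of $\mathrm{GL}_N(\CC)$ in which every element has finite order contains an abelian subgroup of finite index.
\end{theorem}

\section{Periods}
In this section we prove the linear bound mentioned in the introduction. It refines \cite[Proposition 14.4]{Ue75}, where the bound is a Betti number of a resolved cyclic cover. The point is that only the unramified part of the cover matters.

Let $Y$ be a compact, possibly disconnected, complex manifold of pure dimension~$n$, and let $\omega\neq 0$ be a holomorphic $n$-form on $Y$. Such a form is closed, so it has a \emph{group of periods}
\[
P(\omega)=\Big\{\int_\gamma\omega \ \Big|\ \gamma\in \mathrm{H}_n(Y,\ZZ)\Big\}\subset\CC.
\]

\begin{lemma}
\label{lem-periods}
The group $P(\omega)$ has the following properties.
\begin{enumerate}
\item It is finitely generated and nonzero.
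\item If $\pi\colon Z\to Y$ is a modification with $Z$ smooth, then $P(\pi^*\omega)=P(\omega)$.
\item If $E\subset Y$ is a simple normal crossing divisor, then $\rk P(\omega)\leq b_n(Y\setminus E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $\mathrm{H}_n(Y,\ZZ)$ is finitely generated, and $\omega$ is not exact because $\int_Y\omega\wedge\overline{\omega}\neq 0$.

(2) We have $\pi_*[Z]=[Y]$, so $\pi_*(\pi^*u\cap[Z])=u\cap[Y]$ for $u\in \mathrm{H}^n(Y,\ZZ)$. By Poincar\'e duality, $\pi_*\colon \mathrm{H}_n(Z,\ZZ)\to \mathrm{H}_n(Y,\ZZ)$ is surjective.

(3) Let $\mathcal{A}^\bullet$ be the complex of fine sheaves of smooth forms on $Y$ whose pull-back to each component of $E$ is zero. It is exact at every point of $E$. Indeed, in coordinates centered at that point in which $E=\{z_1\cdots z_r=0\}$, the radial homotopy of the Poincar\'e lemma preserves each hyperplane $\{z_i=0\}$, and the functions in $\mathcal{A}^0$ vanish at the center. Thus $\mathcal{A}^\bullet$ resolves the extension by zero of the constant sheaf $\CC$ on $Y\setminus E$, and computes $\mathrm{H}^\bullet(Y,E;\CC)$.

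The components of $E$ have dimension $n-1$, so $\omega$ is a section of $\mathcal{A}^n$. Therefore $\gamma\mapsto\int_\gamma\omega$ factors through $\mathrm{H}_n(Y,E;\ZZ)$, which is isomorphic to $\mathrm{H}^n(Y\setminus E,\ZZ)$ by Lefschetz duality.
\end{proof}

For the rest of the section, $X$ is a compact complex manifold of dimension $n$.

\begin{construction}[{cf. \cite{NU73}, \cite[14.4]{Ue75}}]
\label{constr-cover}
Given $0\neq\phi\in V_m$, consider the hypersurface
\[
Y'_\phi=\{(x,v)\mid x\in X,\ v\in K_{X,x},\ v^{\otimes m}=\phi(x)\}
\]
in the total space of $K_X$, with its reduced structure. It is finite over $X$, so the preimage of any dense Zariski open subset of $X$ is dense in $Y'_\phi$. Over $\{\phi\neq 0\}$ it is an unramified covering of degree $m$. The total space of $K_X$ carries the tautological $n$-form, written locally as $w\,dz_1\wedge\ldots\wedge dz_n$, where $w$ is the fiber coordinate. Let $\omega_\phi\neq 0$ be its pull-back to a resolution of $Y'_\phi$, and put
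\[
\Lambda(\phi)=P(\omega_\phi).
\]
By Lemma~\ref{lem-periods}(2), this group does not depend on the resolution.
\end{construction}

\begin{lemma}
\label{lem-invariance}
For $\beta\in\CC^\times$ and $g\in\Bim(X)$, we have
\[
\Lambda(\beta^m\phi)=\beta\Lambda(\phi),\qquad \Lambda(g^*\phi)=\Lambda(\phi).
\]
\end{lemma}
\begin{proof}
The map $(x,v)\mapsto(x,\beta v)$ takes $Y'_\phi$ isomorphically onto $Y'_{\beta^m\phi}$ and multiplies the tautological form by $\beta$. This gives the first equality.

Next, let $\pi\colon Z\to X$ be a modification with $Z$ smooth, and let $W$ be the hypersurface $v^{\otimes m}=\phi(\pi(z))$ in the total space of $\pi^*K_X$. The holomorphic maps
\[
W\to Y'_\phi,\quad (z,v)\mapsto(\pi(z),v),\qquad\text{and}\qquad
W\to Y'_{\pi^*\phi},\quad (z,v)\mapsto(z,\pi^*v)
\]
are modifications: over the locus where $\pi$ is an isomorphism, they identify the three spaces. They also identify the two tautological forms there. Computing on a resolution of $W$, we get $\Lambda(\pi^*\phi)=\Lambda(\phi)$. Finally, a resolution of the graph of $g$ gives two modifications $\pi_1,\pi_2\colon Z\to X$ with $\pi_1^*g^*\phi=\pi_2^*\phi$, and the second equality follows.
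\end{proof}

For $0\neq\phi\in V_m$, define a group and a field by
\[
R(\phi)=\{\beta\in\CC^\times\mid g^*\phi=\beta^m\phi\ \text{for some}\ g\in\Bim(X)\},\qquad \KK(\phi)=\QQ(R(\phi)).
\]

\begin{proposition}
\label{prop-degree}
For every closed analytic subset $D\subsetneq X$ there is a constant $c=c(X,D)$ with the following property. If $m\geq 1$ and $\phi\in V_m$ has no zeros outside~$D$, then $R(\phi)$ consists of algebraic integers, and
\[
[\KK(\phi):\QQ]\leq cm.
\]
\end{proposition}
\begin{proof}
Let $c$ be the number of $n$-simplices in a finite simplicial complex homotopy equivalent to $X\setminus D$. Choose a resolution $Y\to Y'_\phi$ which is an isomorphism over $X\setminus D$, and such that the preimage $E$ of $D$ is a simple normal crossing divisor. Then $Y\setminus E$ is an $m$-sheeted covering of $X\setminus D$, so it is homotopy equivalent to a complex with $cm$ simplices of dimension $n$. By Lemma~\ref{lem-periods}, the group $\Lambda=\Lambda(\phi)$ is nonzero and finitely generated, of rank at most $cm$.

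By Lemma~\ref{lem-invariance}, each $\beta\in R(\phi)$ satisfies $\beta\Lambda=\Lambda$, and hence is an algebraic integer. So $\KK(\phi)=\QQ[R(\phi)]$, and the $\QQ$-span of $\Lambda$ is a nonzero vector space over this field. Thus $[\KK(\phi):\QQ]\leq\rk\Lambda\leq cm$.
\end{proof}

\section{Proof of main results}
We begin with a single self-map. The next proposition takes the place of the uniform bound in families.

\begin{proposition}
\label{prop-ratio}
Let $X$ be a compact complex manifold, and let $g\in\Bim(X)$. Then the ratio of any two eigenvalues of $g^*$ on $V_m$ is a root of unity.
\end{proposition}
\begin{proof}
Let $g^*\phi_i=\alpha_i\phi_i$ with $0\neq \phi_i\in V_m$ for $i=1,2$. By Proposition~\ref{prop-degree}, the numbers $\alpha_i^{\pm 1}$ are algebraic integers. So $\lambda=\alpha_2/\alpha_1$ is an algebraic integer in the number field $\LL=\QQ(\alpha_1,\alpha_2)$.

Put $D=\{\phi_1\phi_2=0\}$ and $c=c(X,D)$. For a prime $p>cm+1$, consider
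\[
\phi=\phi_1^{p-1}\phi_2\in V_{pm}.
\]
This form has no zeros outside $D$, and $g^*\phi=a\phi$ with $a=\alpha_1^p\lambda$. The field $\KK=\KK(\phi)$ contains all $pm$-th roots of $a$. Hence it contains a $p$-th root $\theta$ of $a$ and a primitive $p$-th root of unity. In particular, $p-1$ divides $[\KK:\QQ]$. On the other hand, Proposition~\ref{prop-degree} gives
\[
[\KK:\QQ]\leq cpm<p(p-1).
\]
So $[\KK:\QQ]$ is prime to $p$, and the same is true of $d=[\KK:\QQ(a)]$. Taking norms in $\theta^p=a$, we get $\mathrm{N}_{\KK/\QQ(a)}(\theta)^p=a^d$. It follows that $a$ is a $p$-th power in $\QQ(a)\subset\LL$. Therefore $\lambda=\mu_p^p$ for some $\mu_p\in\LL$.

We conclude by Kronecker's argument. The $\mu_p$ are algebraic integers in $\LL$. Their conjugates are $p$-th roots of conjugates of $\lambda$, so they are bounded independently of~$p$. There are only finitely many such integers, so $\mu_p=\mu_q$ for two primes $p\neq q$. Then $\mu_p^{p-q}=1$, and $\lambda$ is a root of unity.
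\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
We may assume that $N=\dim V_m>0$. Let $\Gamma$ and $\overline{\Gamma}$ be the images of $\rho_m$ and $\overline{\rho}_m$. By Lemma~\ref{lem-diag} and Proposition~\ref{prop-ratio}, every element of $\overline{\Gamma}$ has finite order. The same holds for the preimage of $\overline{\Gamma}$ under the finite covering $\mathrm{SL}(V_m)\to\mathrm{PGL}(V_m)$. By Theorem~\ref{thm-schur}, this preimage has an abelian subgroup of finite index. That subgroup consists of commuting operators of finite order, so it is diagonal in some basis $\phi_1,\ldots,\phi_N$. Being diagonal is unaffected by scalar factors. Hence the subgroup $\Gamma_0\subset \Gamma$ of operators that are diagonal in this basis has finite index.

The diagonal entries of all elements of $\Gamma_0$ lie in the compositum of the fields $\KK(\phi_1),\ldots,\KK(\phi_N)$. This is a number field by Proposition~\ref{prop-degree}, so it contains finitely many roots of unity, say $r$. By Proposition~\ref{prop-ratio}, the image of $\Gamma_0$ in $\mathrm{PGL}(V_m)$ has at most $r^{N-1}$ elements, and thus $\overline{\Gamma}$ is finite. A finite subgroup of $\Gamma_0$ has at most $r^N$ elements, so a finite subgroup of $\Gamma$ has at most $[\Gamma:\Gamma_0]\,r^N$ elements.
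\end{proof}

It remains to pass to a fiber of the pluricanonical map. This reduction is due to Prokhorov and Shramov; we include a proof for completeness.

\begin{lemma}[{cf. \cite[Lemmas 2.9 and 3.2]{PSh22}}]
\label{lem-fiber}
Let $\kappa(X)\geq 0$, and let $m$ and $\sigma\colon X\to B$ be as in Section~\ref{subsec-pluri}. Then every countable subgroup $G\subset\ker\overline{\rho}_m$ embeds into $\Bim(F)$ for some smooth connected fiber $F$ of $\sigma$ with $\dim F=\dim X-\kappa(X)$ and $\kappa(F)\geq 0$.
\end{lemma}
\begin{proof}
Fix $0\neq\phi\in V_m$. For each $g\in G$, choose a dense Zariski open subset $U_g\subset X$ on which $g$ is an open embedding. By Baire's theorem, there is a point $x\in\sigma^{-1}(B_0)$ with $\phi(x)\neq 0$ which lies in every $U_g$ and is moved by every $g\neq 1$. Let $F$ be the fiber through $x$. Its normal bundle is trivial, so $\phi$ restricts to a nonzero section of $mK_F$, and $\kappa(F)\geq 0$.

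Each $g\in G$ gives an injective, hence open, holomorphic map $U_g\cap F\to F$. The closure of its graph is an irreducible component of the intersection of $F\times F$ with the closed graph of $g$. So $g$ restricts to a dominant meromorphic self-map of $F$. Restriction respects composition, and therefore defines a homomorphism $G\to\Bim(F)$. It is injective by the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jordan}]
The hypothesis excludes $\kappa(X)=-\infty$. After a sequence of blow-ups, we may assume that $X$ is smooth and that the pluricanonical map is holomorphic. By Theorem~\ref{thm-finite}, the subgroup $\ker\overline{\rho}_m$ has finite index in $\Bim(X)$. By Remark~\ref{rem-jordan} and Lemma~\ref{lem-fiber}, it is then enough to know that $\Bim(F)$ is Jordan for every compact complex manifold $F$ with $\dim F\leq 2$ and $\kappa(F)\geq 0$. If $F$ is a point or a curve of positive genus, then $\Bim(F)$ has an abelian subgroup of finite index. If $F$ is a surface, Theorem~\ref{thm-low} applies.
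\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-kahler}]
We argue in the same way. Blow-ups of a compact K\"ahler variety are K\"ahler, so $F$ is now a K\"ahler manifold of dimension at most $3$ with $\kappa(F)\geq 0$. The additional case $\dim F=3$ is covered by Theorem~\ref{thm-low}.
\end{proof}

\end{document}
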